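# An exact critical label for the gaps of 1D cut and project Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which gaps of a periodic approximant to a cut and project chain are stable and which are transient. For every irrational slope, every approximant and every coupling, we prove that a gap is stable exactly when its label does not exceed a critical value. This value is an eigenvalue count for an explicit dual chain, built on the reversed continued fraction. For the Fibonacci chain at strong coupling it reproduces the renormalization group count. At weak coupling it follows a square root law, and most gaps are transient.

## Introduction

On a cut and project chain of irrational slope $\alpha$, the gap labelling theorem [1] restricts the integrated density of states (IDOS) in a gap to the values
$$\mathrm{idos}=n\varphi+m,\qquad \varphi=\frac1{1+\alpha},\qquad n,m\in\mathbb Z. \tag{1}$$
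The integer $n$ is the label of the gap. Replacing $\alpha$ by a convergent $p_l/q_l$ gives an approximant of period $N_l=p_l+q_l$, for which (1) holds with $\varphi_l=q_l/N_l$. Computations and experiments deal with approximants, so one wants to know which of their gaps survive at the same energy when $l$ grows.

Piéchon, Benakli and Jagannathan [2] found stable and transient gaps in the approximate renormalization group of the Fibonacci chain [3]. Macé, Jagannathan and Piéchon [4] extended the distinction to other slopes through an overlap test between consecutive approximants. They observed numerically that this one-step test predicts the fate of a gap, and that a critical label separates the two families (see also [5]). They gave neither a proof nor a formula for that label.

The rigorous literature addresses neighbouring questions, mostly for the on-site model. All labels occur as open gaps: this was shown at large coupling [6], for the golden mean [7], and in general by Band, Beckus and Loewy [8]. Band and Beckus [9] follow each label through a tree of approximants. That tree does not depend on the strength of the coupling, so it does not decide whether two gaps share an energy. Trace criteria [10, 11] show that a given energy stays in a gap, but do not say for which labels such an energy exists.

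Here we prove that the critical label exists and compute it exactly. The idea is to run the substitution backwards, which turns the label into the oscillation index of another chain. We use the trace map invariant [12] in its commutator form [13], and invariant cones as in [14]. The link between inverse substitutions and reversed continued fractions is known in combinatorics [15]. To our knowledge, the spectral duality below and its consequences are new.

## 1. Hopping model on cut and project chains

We study
$$H=\sum_{x\in\mathbb Z}t_x\,|x\rangle\langle x+1|+\text{h.c.},$$
where $t_x=t_2$ if $\lfloor (x+1)\varphi\rfloor-\lfloor x\varphi\rfloor=1$, and $t_x=t_1$ otherwise. The two amplitudes are positive and distinct. We put
$$\lambda=\max(t_1/t_2,\,t_2/t_1),\qquad V=\lambda-1/\lambda .$$

Fix $l$ with $N=N_l\ge2$, and write $N'=N_{l+1}$. Call $B$ the bond whose frequency increases from step $l$ to step $l+1$, and $A$ the other one. The ratio $\kappa=t_B/t_A$ equals $\lambda$ or $1/\lambda$, alternately in $l$.

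Let $0<|n|<N$ and $m=-\lfloor n\varphi_l\rfloor$. For $k\ge l$, the closed gap of label $n$ is
$$G_k(n)=\{E:\ \mathrm{idos}_k(E)=n\varphi_k+m\}.$$
Let $D_k(E)$ be the trace of the transfer matrix over one cell. For a *depth* $\mu\in[1,\lambda]$, define
$$G_k(n;\mu)=\{E\in G_k(n):\ |D_k(E)|\ge y_0\},\qquad y_0=\mu+1/\mu .$$
At these energies, waves decay by a factor of at least $\mu$ per cell. We will see that every gap reaches the depth $\lambda$.

**Definition.** The gap $n$ of approximant $l$ is *stable at depth $\mu$* if some energy belongs to $G_k(n;\mu)$ for all $k\ge l$. Otherwise it is *transient*.

For $\mu=1$ we compare whole gaps, which corresponds to the overlap coefficient $a=1/2$ in [4]. Larger $\mu$ demands a more substantial overlap, and replaces the coefficient that is fitted numerically there.

**The dual chain.** Put $h=\mu-1/\mu$, $\theta=\lambda^2\mu-1/\mu$, and
$$j_i=\lfloor iN'/N\rfloor-\lfloor (i-1)N'/N\rfloor,\qquad i=1,\dots,N .$$
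This is again a cut and project sequence. Its slope $N'/N=[a_{l+1};a_l,\dots]$ lists the partial quotients of $\alpha$ in reverse order. For $y\ge y_0$ let
$$g_\pm=\tfrac12\Big(\pm hy-\sqrt{h^2y^2+4(V^2-h^2)}\Big),\qquad \delta_j=y+\sigma_j\,g_+ ,$$
where $\sigma_j=\mu+\mu^3+\dots+\mu^{2j-1}$ and $\sigma_0=0$. Set $r_*=\theta/g_+$ if $\kappa>1$, and $r_*=-g_-/\theta$ if $\kappa<1$.

Let $J(y)$ be the symmetric tridiagonal matrix with off-diagonal entries $-\mu^{j_2},\dots,-\mu^{j_N}$ and diagonal entries
$$\delta_{j_1}-\mu^{2j_1}/r_*,\quad \delta_{j_2},\ \dots,\ \delta_{j_{N-1}},\quad \delta_{j_N}-r_* .$$
When $r_*=\infty$, the last row and column are deleted. Finally,
$$\nu(y)=\#\{\text{eigenvalues of }J(y)\text{ that are}\le0\}-\mathbf 1_{\kappa<1},\qquad n_c=\nu(y_0). \tag{2}$$
By Sturm's theorem, this is also a count of the nonpositive pivots $r_1,\dots,r_{N-1},r_N-r_*$, where
$$r_0=r_*,\qquad r_i=\delta_{j_i}-\mu^{2j_i}/r_{i-1}, \tag{3}$$
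and a zero is followed by $+\infty$.

**Theorem 1.** *For every irrational $\alpha$, every $\lambda>1$, every depth $\mu\in[1,\lambda]$ and every label $0<|n|<N$, the following are equivalent:*

- *(a) the gap $n$ is stable;*
- *(b) $G_l(n;\mu)$ meets $G_{l+1}(n;\mu)$;*
- *(c) $|n|\le n_c$.*

*Every energy of the intersection in (b) lies in the open gap of label $n$ of the quasiperiodic chain.*

The dual chain is simple at the two extreme depths.

- For $\mu=1$, $\delta_j=y-jV$, and $r_*$ is $-\lambda$ or $1/\lambda$. The dual is an on-site chain with potential $Vj_i$.
- For $\mu=\lambda$, $\delta_j=y$, and at $y=y_0$ the number $r_*$ is $\infty$ or $1/\lambda$. The dual is a hopping chain with amplitudes $\lambda^{j_i}$, so the model is self-dual.

As a check, take the cells $AB$ and $ABB$ with $t_A=1$, $t_B=\lambda$ and $\mu=1$. The gaps to compare are $[1-\lambda,\lambda-1]$ and $[1,(\sqrt{1+8\lambda^2}-1)/2]$. They meet if and only if $\lambda\ge2$. The matrix $J(2)$ has eigenvalues $2-\lambda+2/\lambda\pm1$, and indeed $n_c\ge1$ if and only if $\lambda\ge2$.

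## 2. Application: the Fibonacci chain

Before proving the theorem, we evaluate (2) for $\alpha=\omega=(\sqrt5-1)/2$, where $N=F_l$ and $N'=F_{l+1}$.

**Proposition 2.** *Let $l\ge5$, $\lambda\ge1.76$ and $\mu=\lambda$. Then $n_c=F_{l-2}$ if $\kappa>1$, and $n_c=F_{l-2}-1$ if $\kappa<1$.*

*Proof.* Put $c=\lambda+1/\lambda$. The bound on $\lambda$ gives $\lambda^4-c^2>c\lambda$. The word $j_1\dots j_N$ is the lower Christoffel word with $F_{l-2}$ letters 1 and $F_{l-1}$ letters 2. Since $3/2\le F_{l-1}/F_{l-2}<2$, it is a product of blocks $12122$ and $122$, and it starts with $12122$ [16].

Recursion (3) applies the maps $f_j(r)=c-\lambda^{2j}/r$. Let $I=[c,\infty]$. Then $f_1(I)\subset(0,c]$. Also, $f_2$ sends $(0,\lambda^4/c)$ to negative numbers and sends negative numbers into $I$. Thus the block $122$ maps $I$ into itself and produces one negative pivot.

Starting from $I$, the letters $12$ lead to some $r\le-(\lambda^4-c^2)/c$, and then
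$$c<f_1(r)\le c+\frac{c\lambda^2}{\lambda^4-c^2}<\frac{\lambda^4}{c}.$$
Thus the block $12122$ maps $I$ into itself and produces two negative pivots. In both blocks there is one negative pivot per letter 1, and the last pivot is positive.

If $\kappa>1$ we start from $r_0=\infty\in I$ and count $F_{l-2}$. If $\kappa<1$ we start from $r_0=1/\lambda$. Then $r_1=c-\lambda^3<0$ and $r_2\in I$, and the rest of the word is a product of blocks. The last pivot $r_N-1/\lambda$ is positive, so the count is again $F_{l-2}$, from which (2) subtracts one. ∎

Suppose the strong bonds are the rare ones, as in [2–4]. Then $\kappa>1$ for even $l$. Labelling the gaps by $|n|\le F_l/2$, the number of transient gaps is
$$F_l-1-2n_c=F_{l-3}-(-1)^l .$$
For $F_l=5,8,13,21,34,55$ this gives $2,1,4,4,9,12$, the numbers in Table I of [2]. The renormalization group count is therefore exact on a whole range of couplings, including the value $\lambda=2$ used in [4].

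It does not extend to weak coupling. The fraction of stable gaps tends to $2\omega^2\approx0.76$ in Proposition 2, whereas Proposition 6 below gives, at any depth,
$$\frac2\pi\sqrt{V/\omega}+O(V+1/F_l).$$

## 3. Stable and transient gaps of an arbitrary chain

We now prove Theorem 1. We take $\varphi$ to be the frequency of $B$. This at most changes the sign of $n$. The symmetry $E\to-E$ exchanges the labels $\pm n$ and preserves $|D_k|$, so the sign is irrelevant.

### 3.1. The label as a winding number

The matrix
$$M(E,t)=\begin{pmatrix}E/t&-t\\ 1/t&0\end{pmatrix}$$
with $t=t_x$ maps $(t_x\psi_{x+1},\psi_x)$ to the same vector at $x+1$. We write $A=M(E,t_A)$ and $B=M(E,t_B)$.

Parametrize directions by $(\cos\pi u,\sin\pi u)$, with $r=\cot\pi u$. Then $M$ acts by $r\mapsto E-t^2/r$. This action lifts to increasing maps of the $u$-line that commute with $T:u\mapsto u+1$. The *standard lift* $\tilde M$ is the one with $\tilde M(1/2)=1$. Equivalently, $\tilde M(0)\in(0,1)$. It is nonincreasing in $E$. By oscillation theory, the rotation number per site of the standard lifts along a chain is $1-\mathrm{idos}(E)$ [17].

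To the integers $(n,m)$ we attach the lifts
$$\hat A=T^{m-1}\tilde A,\qquad \hat B=T^{m+n-1}\tilde B. \tag{4}$$
Along a chain of frequency $\varphi_k$, their rotation number per site is $n\varphi_k+m-\mathrm{idos}_k(E)$. Hence $E\in G_k(n)$ if and only if the lifted cell matrix has a fixed point.

The cell matrices $(U,W)$ of approximants $l$ and $l+1$ arise from $(A,B)$ by a sequence of moves $(U,W)\to(U,UW)$ and $(U,W)\to(WU,W)$. Every chain of intermediate slope is a cut and project sequence of the blocks $U$ and $W$ [16].

**Lemma 3.** *Put $P=U^{-1}$ and $Q=W$. As identities between words,*
$$K:=A^{-1}B^{-1}AB=U^{-1}W^{-1}UW,\qquad Y:=A^{-1}B=P^{j_N}Q\cdots P^{j_1}Q. \tag{5}$$

*Proof.* Both moves preserve $(WU)^{-1}UW$. Undoing them acts on $(U^{-1},W)$ by $(P,Q)\to(P,PQ)$ and $(P,Q)\to(PQ,Q)$. These are the moves of the Christoffel tree [16], so $A^{-1}B$ is a lower Christoffel word in $P,Q$. Its two letter counts are coprime, and its signed length in $A,B$ is zero. It therefore has $N'$ letters $P$ and $N$ letters $Q$, which gives (5). ∎

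For our chain, direct multiplication gives $Y=\mathrm{diag}(1/\kappa,\kappa)$ and $K(0,1)^T=\kappa^2(0,1)^T$. The direction of $(0,1)^T$ is $e=1/2$, and (4) gives
$$\hat Y(e)=e+n. \tag{6}$$

Every gap reaches depth $\lambda$, for the following reason. By continuity in $E$, the gap contains an energy with $\hat U(e)=e$. Let $\tau$ be the corresponding eigenvalue of $U$. Then $W^{-1}UW=UK$ has the eigenvalue $\kappa^2\tau$. This must equal $1/\tau$, so $|\mathrm{tr}\,U|=\lambda+1/\lambda$.

We now forget the energy. A *pair* consists of two matrices $U,W\in SL(2,\mathbb R)$, taken up to sign and equipped with lifts, such that $\mathrm{tr}\,K=\lambda^2+\lambda^{-2}$. Undoing the moves defines $A$, $B$, $Y$ and their lifts. Since $\mathrm{tr}\,K\neq2$, neither $U,W$ nor $A,B$ have a common eigenvector.

Let $e$ be a lift of the eigendirection of $K$ with eigenvalue $\kappa^2$. The *winding* of the pair is $|\hat Y(e)-e|$. Its integer part does not depend on the basis of $\mathbb R^2$, and neither does the property of being an integer. If the winding is at least 1, then $\hat Y$ has no fixed point. We call the pair *gapped* if both $\hat U$ and $\hat W$ have fixed points.

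The next lemma is a converse to (6).

**Lemma 4.** *A pair with integer winding $n\ge1$ is, in a suitable basis, the pair of our chain at some real energy, with the lifts (4) of label $n$ or $-n$.*

*Proof.* Let $f$ be a vector in the direction $e$. Then $Yf=\tau f$ for some $\tau$. The identity $K=A^{-1}Y^{-1}AY$ gives $Y^{-1}Af=(\kappa^2/\tau)Af$. Since $\kappa^2\ne1$, this forces $\kappa^2/\tau=\tau$. After changing the sign of $B$ if needed, $Yf=\kappa f$ and $YAf=\kappa^{-1}Af$.

In the basis $(-Af/t_A,\,f)$ we have $Y=\mathrm{diag}(1/\kappa,\kappa)$, and the second column of $A$ is $(-t_A,0)^T$. As $\det A=1$, we get $A=M(E,t_A)$ for some $E$, and $B=AY=M(E,t_B)$. Any lifts of $A,B$ have the form (4), and (6) identifies the label. ∎

### 3.2. The dual chain

For $y\ge y_0$, let $\Pi(y)$ be the pair given by
$$P=\begin{pmatrix}\mu&g_-\\0&1/\mu\end{pmatrix},\qquad Q=M(y,1),$$
with $\hat P(0)=0$ and $\hat Q$ standard. It is gapped, because $y\ge2$. Put $d(y)=\hat Y(e)-e$, which is continuous in $y$.

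**Lemma 5.**

1. *A gapped pair with $|\mathrm{tr}\,U|=y_0$, $|\mathrm{tr}\,W|=y\ge y_0$ and winding at least 1 equals $\Pi(y)$ in a suitable basis.*
2. *We have $d(y)>-1$ and $\lfloor d(y)\rfloor=\nu(y)$.*
3. *The function $\nu$ is nonincreasing. For large $y$, $\hat Y$ has a fixed point, so $d(y)<1$.*

*The lemma holds whether or not $N'>N$.*

*Proof.* (1) Choose the signs so that the traces are positive, and take $f$ with $Pf=\mu f$. In the basis $(f,-W^{-1}f)$ we have $Q=M(y,1)$, and $P$ is upper triangular with some corner entry $g$. Multiplying out,
$$K=\begin{pmatrix}\mu^2+g(g+hy)&g/\mu\\ (g+hy)/\mu&\mu^{-2}\end{pmatrix}. \tag{7}$$
The condition on $\mathrm{tr}\,K$ reads $g(g+hy)=V^2-h^2$. Its roots are $g_-<0$ and $-g_+\ge0$.

If $g\ge0$, both $P:r\mapsto\mu^2r+\mu g$ and $Q:r\mapsto y-1/r$ map the arc $1\le r\le\infty$ into itself. Their lifts have fixed points, so they preserve each lift of this arc. By (5), $\hat Y$ then has a fixed point, which is excluded. Hence $g=g_-$ and $g+hy=g_+$.

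(2) From (7), the eigendirection of $K$ with eigenvalue $\kappa^2$ is $r=r_*$. Use the second row for $\kappa=\lambda$ and the first row for $\kappa=1/\lambda$. Since $\mu^{2j}=1+h\sigma_j$, we find
$$P^jQ=M(\delta_j,\mu^j). \tag{8}$$
The lift $\hat P^j\hat Q$ sends $0$ into $(0,1)$, so it is the standard one. Thus $Y$ is the transfer matrix of the dual chain. In particular $\hat Y(0)>0$, which implies $d>-1$.

Take $u_0=e\in[0,1)$. Let $u_1,\dots,u_N$ be its successive images under the factors (8), so that $\cot\pi u_i$ is the number $r_i$ of (3). A standard lift maps $[k-\frac12,k+\frac12)$ onto $[k,k+1)$. Therefore $\lfloor u_{i+1}\rfloor-\lfloor u_i\rfloor$ is 1 if $r_i\le0$ and 0 otherwise. Since the cotangent is decreasing,
$$\lfloor d\rfloor=\#\{0\le i<N:\ r_i\le0\}+\mathbf 1_{r_N\le r_0}-1 .$$
There are three cases.

- If $\kappa<1$, then $r_0>0$. The right side is the number of nonpositive pivots minus one.
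- If $\kappa>1$ and $\mu<\lambda$, then $r_0<0$. It is the number of nonpositive pivots.
- If $\kappa>1$ and $\mu=\lambda$, then $r_0=\infty$. It counts the nonpositive terms among $r_1,\dots,r_{N-1}$.

In each case it equals $\nu(y)$.

(3) The off-diagonal entries of $J$ are constant, so it suffices to show that its diagonal entries increase with $y$. Denoting $y$-derivatives by dots,
$$0\le\dot g_+\le h,\qquad -h\le\dot g_-\le0,\qquad h<\theta .$$
In particular $\dot\delta_j\ge1$.

For $\kappa>1$, the first entry has derivative $1-\dot g_+/\theta+\sigma_{j_1}\dot g_+(1-h/\theta)>0$. The last one is $\delta_{j_N}+\theta/|g_+|$, which increases.

For $\kappa<1$, the first entry is $\delta_{j_1}-\mu^{2j_1}\theta/|g_-|$, which increases. The last one has derivative at least $1-h/\theta>0$.

Finally, for large $y$ each factor (8) maps the arc $0\le u\le1/4$ into itself, so $\hat Y$ has a fixed point. ∎

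### 3.3. Proof of Theorem 1

The implication (a)⇒(b) is immediate.

**(c)⇒(b).** By Lemma 5, $d(y_0)\ge|n|$, while $d(y)<1$ for large $y$. So $d(y)=|n|$ for some $y\ge y_0$. By Lemma 4, $\Pi(y)$ is the pair of our chain at some energy $E$, with label $\pm n$. It is gapped, with traces $y_0$ and $y$. Hence $E$ or $-E$ lies in $G_l(n;\mu)\cap G_{l+1}(n;\mu)$. The integer $m$ is the right one because the IDOS lies in $[0,1]$.

**(b)⇒(c).** Let $E$ be the largest point of the compact intersection. One of $|\mathrm{tr}\,U|$ and $|\mathrm{tr}\,W|$ equals $y_0$ there, since otherwise nearby energies would also belong to the intersection. The pair is gapped and has winding $|n|$.

If $|\mathrm{tr}\,U|=y_0$, Lemma 5 gives $|n|=\nu(y)\le\nu(y_0)$.

If $|\mathrm{tr}\,W|=y_0$, exchange $A\leftrightarrow B$ and $U\leftrightarrow W$. This inverts $K$, $Y$ and $\kappa$, keeps $e$, and keeps the integer part of the winding. Lemma 5, applied to the exchanged data, produces a gapped pair with both traces equal to $y_0$ and winding at least $|n|$. Exchange back. By Lemma 5(1) this pair is $\Pi(y_0)$, so again $|n|\le\nu(y_0)$.

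**(b)⇒(a).** Let $E$ lie in the intersection. In a basis made of an eigenvector of $U$ and an eigenvector of $W$, we have, up to signs,
$$U=\begin{pmatrix}\mu_1&s\\0&1/\mu_1\end{pmatrix},\qquad W=\begin{pmatrix}\mu_2&0\\s'&1/\mu_2\end{pmatrix},$$
with $\mu_1,\mu_2\ge\mu$, $s\ne0$ and $s'>0$. If $s<0$, then $U^{-1}$ and $W$ preserve the positive quadrant. By (5), $\hat Y$ would have a fixed point, contradicting (6).

So $s>0$, and $U,W$ are nonnegative matrices. Every product of them preserves the quadrant, and its lift has a fixed point. Its upper left entry $z$ is at least $\mu$, so its trace is at least $z+1/z\ge y_0$. Hence $E\in G_k(n;\mu)$ for all $k\ge l$.

In the quasiperiodic chain, the product $UW$ occurs with bounded spacing, and it has strictly positive entries. The transfer matrices therefore grow exponentially and uniformly along the chain, so $E$ is outside the spectrum by Johnson's theorem [18]. The lifts (4) have rotation number zero, so $\mathrm{idos}(E)=n\varphi+m$. ∎

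## 4. Dependence on the coupling and extensions

### 4.1. Size of the critical label

**Proposition 6.** *With an absolute constant, independent of $\alpha$, $l$, $\lambda$ and $\mu$,*
$$n_c=\frac1\pi\sqrt{VN_lN_{l+1}}+O(1+VN_{l+1}). \tag{9}$$
*For $\mu=1$ and a fixed sign of $\log\kappa$, $n_c$ is nondecreasing in $\lambda$, and $n_c\ge N\min(1,\sqrt V/\pi)-3$.*

*Proof.* Put $b=N'/N$. Up to terms on the two end sites, which change the count by at most 2, the quadratic form of $J(y_0)$ is
$$\sum_i\mu^{j_i}(\psi_i-\psi_{i-1})^2+\sum_i w_i\psi_i^2,\qquad w_i=\delta_{j_i}-\mu^{j_i}-\mu^{j_{i+1}} .$$
Since $|n_c|\le N$, estimate (9) is trivial unless $Vb$ is small. In that case $h\le V$ gives
$$y_0=2+O(V^2),\qquad g_+=h-V+O(V^3),$$
$$\mu^{j_i}=1+j_ih/2+O(V^2b^2),\qquad \sigma_{j_i}=j_i\,(1+O(Vb)).$$
Therefore
$$w_i=-Vb+\zeta_{i-1}-\zeta_i+O(V^2b^2),\qquad \zeta_i=V(\lfloor ib\rfloor-ib)+\tfrac h2(j_{i+1}-b),$$
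with $|\zeta_i|\le2V$. Summing by parts, the $\zeta$ terms contribute, apart from end terms, at most
$$4V\|\nabla\psi\|\|\psi\|\le2\sqrt{V/b}\,\big(\|\nabla\psi\|^2+Vb\|\psi\|^2\big).$$
So the form lies between the two forms $(1\pm\varepsilon)\|\nabla\psi\|^2-(1\mp\varepsilon)Vb\|\psi\|^2$, with $\varepsilon=O(\sqrt{Vb})$. The eigenvalues of $\|\nabla\psi\|^2$ are $4\sin^2(\pi k/2N)$ for $0\le k<N$. The min-max principle now gives (9).

For $\mu=1$ we have $w_i=-Vj_i\le-V$, and the same eigenvalues give the lower bound. The inner diagonal entries of $J(2)$ decrease with $\lambda$. So do the two end entries, which are $2-Vj_1+\epsilon\lambda^{-\epsilon}$ and $2-V(j_N-1)+\epsilon\lambda^{-\epsilon}$, with $\epsilon=\mathrm{sign}\log\kappa$. ∎

Thus, at $\mu=1$, each gap has a single threshold coupling at which it turns from transient to stable. These thresholds are ordered by $|n|$. Moreover, every label is stable from an explicit approximant on, so all gaps of the quasiperiodic hopping chain are open.

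### 4.2. Direct comparison with the quasiperiodic chain

One can also compare an approximant with the limit chain alone. Take $\mu=1$. Then $J(y)=y-H^\vee$ with a fixed matrix $H^\vee$, so $\nu(y)$ is defined for all real $y$. Let $y_1>y_2>\cdots$ be the eigenvalues of $H^\vee$, omitting the largest one if $\kappa<1$.

The quasiperiodic chain contains $\beta=[0;a_{l+2},a_{l+3},\dots]$ blocks $U$ per block $W$. Let $y_\infty$ be the top of the spectrum of the chain with unit hopping and potential $-V(\lfloor i\beta\rfloor-\lfloor(i-1)\beta\rfloor)$.

**Proposition 7.** *Let $0<|n|<N$. One edge $E_n$ of $G_l(n)$ satisfies $|D_{l+1}(E_n)|=|y_{|n|}|$. The gap $G_l(n)$ meets the closed gap of label $n$ of the quasiperiodic chain if and only if $|n|\le\nu(y_\infty)$.*

*Proof.* For $\mu=1$, the pair $\Pi(y)$ makes sense for all real $y$, although it need not be gapped. The proof of Lemma 5(2) is unchanged. Hence $d(y_{|n|})=|n|$. Lemma 4, followed if necessary by $E\to-E$, gives an energy $E_n\in G_l(n)$ with $|D_l|=2$ and $|D_{l+1}|=|y_{|n|}|$.

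In the basis of $\Pi$, the quasiperiodic chain is a product of factors $U^jW=M(y_{|n|}+jV,1)$ with their standard lifts. Its rotation number is therefore zero if $y_{|n|}\ge y_\infty$, and positive otherwise. In the first case, $E_n$ lies in both closed gaps.

In the second case, note that $U$ acts by $r\mapsto r+V$, so $\hat U(u)\le u$ for all $u$. Keep the basis fixed and vary $E$. The lifts $\hat A$ and $\hat B$ move monotonically, in the same direction. The lift $\hat U$ moves strictly, because two consecutive values of $r$ cannot both vanish. Moving $E$ in the direction that lowers the lifts thus leaves $G_l(n)$ at once. So on all of $G_l(n)$ the lifts are at least as large as at $E_n$, and the rotation number stays positive. The two gaps are disjoint. ∎

The past of the continued fraction fixes the dual chain, and its future fixes the energy at which the levels are counted.

### 4.3. The on-site model

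Consider now unit hopping and potentials $v_A\neq v_B$. Define $\lambda>1$ by $\lambda-1/\lambda=V=|v_A-v_B|$, and put $\kappa=\lambda$. Here $\varphi$ is still the frequency of $B$.

**Proposition 8.** *Theorem 1 holds for the on-site model, with one critical label for each sign of $n(v_B-v_A)$. Both differ from (2) by at most one.*

*Proof.* Now $A=M(E-v_A,1)$, $B=M(E-v_B,1)$ and $\mathrm{tr}\,K=2+V^2$. The matrix $Y$ is parabolic, with lower left entry $v_B-v_A$. By (4), $|n|$ is the minimum of $|\hat Y(u)-u|$ over $u$ if $n(v_B-v_A)>0$, and the maximum otherwise. Use this minimum or maximum as the winding.

For $\Pi(y)$, the map $\hat Y$ is pointwise nonincreasing in $y$, by (8). So the extrema $d_{\min}(y)$ and $d_{\max}(y)$ of $\hat Y(u)-u$ are continuous and nonincreasing. They are less than 1 for large $y$. This replaces parts 2 and 3 of Lemma 5.

To replace Lemma 4, suppose that the relevant extremum is an integer. Then $Y$ is parabolic, say with eigenvector $f$. In the basis $(-Af,f)$ we have $A=M(E',1)$ for some $E'$. Up to an overall sign, $Y$ is unipotent with lower left entry $\pm V$, by the value of $\mathrm{tr}\,K$. Changing the signs of $A$ and of the first basis vector reverses this entry, so we may take it to be $v_B-v_A$. We obtain the on-site chain at some energy, and the type of extremum fixes the sign of its label.

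Section 3.3 now applies without using $E\to-E$. The critical labels are $\lfloor d_{\min}(y_0)\rfloor$ and $\lfloor d_{\max}(y_0)\rfloor$, and $d_{\min}\le d\le d_{\max}<d_{\min}+1$. ∎

Together with Proposition 6, this recovers the gap opening theorem of [8]. It also identifies the first approximant at which each gap becomes stable.

## Conclusion and perspectives

The label of a gap determines its fate exactly. For every slope and coupling, one overlap test decides stability for all later approximants, and the test succeeds precisely up to the critical label (2). This label is not purely combinatorial. For the Fibonacci chain it locks onto the renormalization group value at strong coupling, while at weak coupling it behaves as $\sqrt{VN_lN_{l+1}}/\pi$.

We have measured overlap by the decay per cell. We make no claim about the width-based test of [4] for coefficients $a\neq1/2$, nor about the power law reported there for the gap widths. It would be interesting to know whether the dual chain also controls these widths, and whether a critical label exists for chains with more than two letters.
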